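\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\vv{\mathbf{v}}
\newcommand\bchi{{\boldsymbol{\chi}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Polynomial-like multiplicative functions]{A short proof of joint equidistribution for polynomial-like multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Singha Roy proved that polynomial-like multiplicative functions are jointly equidistributed in the coprime residue classes to a growing, nearly prime modulus. We give a short proof of their theorem, with an error term that saves a power of $\log x$. The only nonelementary input is the Siegel--Walfisz theorem. No sieve is used, and neither is the Weil bound or its analogue for prime powers.
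\end{abstract}
\maketitle

\section{Introduction}

How are the values of an integer-valued multiplicative function spread among residue classes? Much is known when the function is \textsf{polynomial-like}, meaning that it agrees at the primes with a polynomial in $\Z[T]$. Following \cite{PSR22}, call a sequence $f_1,\dots,f_K$ of integer-valued multiplicative functions \textsf{nice} if there are nonconstant $F_1,\dots,F_K\in\Z[T]$ such that
\begin{enumerate}
\item[(i)] $f_k(p)=F_k(p)$ for every $k$ and every prime $p$, and
\item[(ii)] all roots of $F_1\cdots F_K$ are simple.
\end{enumerate}
Narkiewicz \cite{narkiewicz66,narkiewicz82} showed that a nice sequence is jointly equidistributed in the coprime classes to any fixed modulus $q$ whose prime factors are large enough. Pollack and Singha Roy \cite[Theorem 1.1]{PSR22} allowed $q$ to grow, provided that
\[ \delta(q):=\sum_{p\mid q}\frac1p \]
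tends to zero. The purpose of this note is to give a simple proof of their theorem, in the following form.

\begin{thm}\label{thm:joint}
Fix a nice sequence $f_1,\dots,f_K$ and a number $0<\epsilon<1$. There is a constant $\delta_0>0$ such that, for all large $x$,
\begin{equation}\label{eq:joint}
\sum_{\substack{n\le x\\ (\forall k)\ f_k(n)\equiv a_k\ (\mathrm{mod}\ q)}}1
=\frac{1+O((\log x)^{-\epsilon/2})}{\phi(q)^K}
\sum_{\substack{n\le x\\ \gcd(f_1(n)\cdots f_K(n),q)=1}}1,
\end{equation}
uniformly for $q\le(\log x)^{\frac1K-\epsilon}$ with $\delta(q)\le\delta_0$, and for integers $a_1,\dots,a_K$ coprime to $q$.
\end{thm}

Letting $q,x\to\infty$ with $\delta(q)=o(1)$ recovers the theorem of \cite{PSR22} in full. For instance, the polynomials $T$, $T-1$, $T+1$ give the joint equidistribution of $n$, $\phi(n)$, $\sigma(n)$ in coprime classes modulo all sufficiently large primes up to $(\log x)^{\frac13-\epsilon}$.

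The proof in \cite{PSR22} splits off several large prime factors of $n$ and counts the solutions of a system of congruences in those primes. In addition to the Siegel--Walfisz theorem, it uses the fundamental lemma of the sieve, the Brun--Titchmarsh inequality, Landau's theorem on integers with few prime factors, the Weil bound, and Cochrane's bound \cite{cochrane02} for character sums to prime power moduli. The method was refined in \cite{PSR23} for one function and by Singha Roy \cite{SRjoint} for families. By longer arguments, those papers reach more general moduli and essentially optimal ranges, which we do not attempt here.

The work closest to ours is \cite{PSRmean}; see also \cite{SRsigma}. There Pollack and Singha Roy bound the partial sums of a multiplicative function in terms of its average on the primes, by treating the large prime factors of $n$ one after another, and they apply the method to $\chi(\phi(n))$. Singha Roy \cite{SRlsd} has since estimated sums of this kind by a uniform version of the Landau--Selberg--Delange method. One could assemble a proof of Theorem \ref{thm:joint} from three existing results: the upper bound \cite[Theorem 1.1]{PSRmean}, the estimate \cite[Proposition 2.1]{PSR23} for the main term, and the consequence \cite[Proposition 2.6]{PSR22} of the bounds of Weil and Cochrane. We use none of the three. A single differential inequality replaces the first two, and a second moment computation replaces the third.

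Here is the plan. Like Narkiewicz, we detect the congruences with Dirichlet characters. This leads to the multiplicative functions $\chi_1(f_1(n))\cdots\chi_K(f_K(n))$, of which there are at most $(\log x)^{1-\epsilon}$. Suppose that $\delta(q)=o(1)$. If some $\chi_k$ is nontrivial, the function has average $o(1)$ on the primes, and the differential inequality bounds its sum by $x(\log x)^{-1+o(1)}$. The same inequality, applied to a complementary function, shows that the trivial characters contribute at least $x(\log x)^{-o(1)}$. The triangle inequality finishes the proof. Since the averages need only be $o(1)$, we never sort characters by conductor, and a very weak character sum estimate is enough.

\subsection*{Notation and conventions}
The letter $p$ is reserved for primes, $\Lambda$ is von Mangoldt's function, and multiplicative functions take the value $1$ at $1$. We write $\E$ for the average over a finite set. For an arithmetic function $g$, put
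\[ S_g(x):=\sum_{n\le x}g(n),\qquad L_g(x):=\sum_{n\le x}\frac{g(n)}{n}. \]

\section{Preparation}

\subsection{Mean value lemmas}
We use the Siegel--Walfisz theorem in the following form (see \cite[Corollary 5.29]{IK04}). For $A>0$, $t\ge1$, $q\ge1$ and $\gcd(v,q)=1$,
\begin{equation}\label{eq:SW}
\sum_{\substack{p\le t\\ p\equiv v\ (\mathrm{mod}\ q)}}\log p=\frac{t}{\phi(q)}+O_A\left(\frac{t}{(\log 2t)^A}\right).
\end{equation}
No upper bound on $q$ is needed, since \eqref{eq:SW} is trivial when $q>(\log 2t)^{A+1}$.

Say that $g$ has \textsf{prime mean $\rho$ modulo $q$} if $g$ is multiplicative, $|g|\le1$, the value $g(p)$ for $p\nmid q$ depends only on the class of $p$ mod $q$, and $\rho$ is the average of these values over the $\phi(q)$ coprime classes. In this subsection $0<\eta<1$ is fixed, $x\ge3$, and implied constants depend only on $\eta$.

The first two lemmas follow the classical method of Wirsing \cite{wirsing61} and of Levin and Fainleib \cite{LF67} (compare also \cite[\S4]{GK19}), with attention to the dependence on $q$.

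\begin{lem}\label{lem:identity}
If $g$ has prime mean $\rho$ modulo $q$, then
\[ \frac{\log x}{x}S_g(x)=\rho L_g(x)+O(q^\eta). \]
\end{lem}

\begin{proof}
For $t\ge1$, let $\Delta(t):=\sum_{p\le t}g(p)\log p-\rho t$. Apply \eqref{eq:SW} with $A=2/\eta$ in each coprime class. The primes dividing $q$ contribute at most $\log q$, so $\Delta(t)\ll qt/(\log 2t)^{2/\eta}$. Chebyshev's bound gives $\Delta(t)\ll t$. Hence
\begin{equation}\label{eq:Delta}
|\Delta(t)|=|\Delta(t)|^{\eta}\,|\Delta(t)|^{1-\eta}\ll\frac{q^\eta t}{(\log 2t)^2}.
\end{equation}
Since $\sum_{n\le x}\log(x/n)\le x$ and $\log n=\sum_{d\mid n}\Lambda(d)$,
\[ S_g(x)\log x=\sum_{md\le x}g(md)\Lambda(d)+O(x)=\sum_{mp\le x}g(m)g(p)\log p+O(x). \]
Indeed, the last two sums differ only in the terms where $d=p^j$ with $j\ge2$, or where $d=p$ divides $m$. These terms contribute $\ll x\sum_p\sum_{j\ge2}p^{-j}\log p\ll x$. Summing first on $p$, we obtain
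\[ S_g(x)\log x=\rho xL_g(x)+\sum_{m\le x}g(m)\Delta(x/m)+O(x). \]
By \eqref{eq:Delta}, the $m$ in $(x/2^j,x/2^{j-1}]$ contribute $O(q^\eta x/j^2)$ to the remaining sum. Now sum over $j\ge1$.
\end{proof}

\begin{lem}\label{lem:upper}
If $g$ has prime mean $\rho$ modulo $q$ and $|\rho|\le\eta$, then
\[ S_g(x)\ll\frac{x}{\log x}(q\log x)^\eta\qquad\text{and}\qquad L_g(x)\ll(q\log x)^\eta. \]
\end{lem}

\begin{proof}
Let $C\ge1$ be large in terms of $\eta$, and put
\[ W(x):=Cq^\eta+\int_1^x\frac{|S_g(t)|}{t^2}\,dt. \]
Partial summation gives $|L_g(x)|\le1+\int_1^x|S_g(t)|t^{-2}\,dt$. From this and Lemma \ref{lem:identity},
\begin{equation}\label{eq:W}
|L_g(x)|\le W(x)\qquad\text{and}\qquad |S_g(x)|\le\eta\frac{x}{\log x}W(x).
\end{equation}
The function $W$ is continuous, and away from the integers the second inequality says that $W'(x)\le\eta W(x)/(x\log x)$. So $W(x)/(\log x)^\eta$ is nonincreasing for $x\ge3$. As $W(3)\ll q^\eta$, we have $W(x)\ll(q\log x)^\eta$. Insert this in \eqref{eq:W}.
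\end{proof}

A factorization familiar from Selberg's sieve turns this upper bound into a lower bound.

\begin{lem}\label{lem:lower}
If $g$ takes values in $\{0,1\}$ and has prime mean $\rho\ge1-\eta$ modulo $q$, then
\[ L_g(x)\gg\frac{\log x}{(q\log x)^\eta}. \]
\end{lem}

\begin{proof}
Let $g^*$ be the multiplicative function with $g^*(p^e)=1-g(p^e)$ for all $p$ and all $e\ge1$. Its prime mean is $1-\rho\in[0,\eta]$. Sorting the prime powers $p^e\parallel n$ by the value of $g(p^e)$, we can write every $n$ as $ab$ with $g(a)=g^*(b)=1$. So by Lemma \ref{lem:upper} for $g^*$,
\[ \log x\le\sum_{n\le x}\frac1n\le L_g(x)L_{g^*}(x)\ll L_g(x)(q\log x)^\eta. \qedhere \]
\end{proof}

\subsection{Character sums of polynomials}
The next estimate is much weaker than those of Weil and Cochrane, but it has a direct proof that treats all powers of $p$ alike. Over finite fields, a power saving was obtained before Weil by Davenport \cite{davenport39}. The devices we use are classical and go back at least to his work: extend the summand to polynomials by means of resultants, and average over changes of variable.

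\begin{prop}\label{prop:charsum}
Let $F_1,\dots,F_K\in\Z[T]$ be nonconstant, and let $F=F_1\cdots F_K$ have degree $D$. Let $p>D$ be a prime dividing neither the leading coefficient nor the discriminant of $F$. If $e\ge1$ and $\chi_1,\dots,\chi_K$ are Dirichlet characters mod $p^e$, not all trivial, then
\[ M:=\frac{1}{p^e}\sum_{v\bmod p^e}\chi_1(F_1(v))\cdots\chi_K(F_K(v))\ll_D p^{-1/(4D)}. \]
\end{prop}

\begin{proof}
We work over $R:=\Z/p^e\Z$. Multiplying $F_k$ by a unit of $R$ does not change $|M|$, so we may assume that each $F_k$ is monic. Two polynomials that are coprime mod $p$ generate the unit ideal of $R[T]$, because $p$ is nilpotent. The Chinese remainder theorem therefore applies to them.

For $G\in R[T]$, let $N_k(G)$ be the determinant of multiplication by $G$ on the free $R$-module $R[T]/(F_k)$, and set
\[ X(G):=\chi_1(N_1(G))\cdots\chi_K(N_K(G)). \]
Then $X(GH)=X(G)X(H)$, and $X(G)$ depends only on $G$ mod $F$. Multiplication by $T$ on $R[T]/(F_k)$ has characteristic polynomial $F_k$. Thus $N_k(v-T)=F_k(v)$, and
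\begin{equation}\label{eq:M}
M=\E_{v\in R}\,X(v-T).
\end{equation}

We first show that
\begin{equation}\label{eq:meanzero}
\sum_{G\bmod F}X(G)=\prod_{k=1}^K\ \sum_{G\bmod F_k}\chi_k(N_k(G))=0.
\end{equation}
The first equality is the Chinese remainder theorem. For the second, choose $k$ and $u\in R^\times$ with $\chi_k(u)\ne1$. Modulo $p$, the ring $R[T]/(F_k)$ is a product of finite fields and $N_k$ is the product of their norms. Norms of finite fields are surjective, so some $H$ has $N_k(H)\equiv u\pmod p$. Multiplying $H$ by $c\in1+pR$ multiplies $N_k(H)$ by $c^{\deg F_k}$. These powers fill out the $p$-group $1+pR$, since $p>\deg F_k$, so we can arrange that $N_k(H)=u$. Now $G\mapsto HG$ permutes $R[T]/(F_k)$, as its determinant is a unit. Hence the $k$th factor in \eqref{eq:meanzero} equals $\chi_k(u)$ times itself, and so vanishes.

Next we average $X$ over translations. Let $\mathcal G$ be the set of monic polynomials of degree $2D$ in $R[T]$, and put
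\[ Y(G):=\E_{a\in R}\,X(G(T-a)). \]
For $a,b\in R$, the set $\mathcal G$ is a complete system of residues mod $F(T+a)F(T+b)$. Suppose that these two factors are coprime mod $p$. As $G$ runs over $\mathcal G$, the Chinese remainder theorem shows that $(G(T-a),G(T-b))$ runs once over all pairs of residues mod $F(T)$. So by \eqref{eq:meanzero},
\[ \E_{G\in\mathcal G}\,X(G(T-a))\overline{X(G(T-b))}=0. \]
If the factors are not coprime mod $p$, then $a-b$ reduces to a difference of two roots of $F$ in $\overline{\mathbb F}_p$. This happens for a proportion at most $D^2/p$ of the pairs $(a,b)$. Expanding the square, we conclude that
\begin{equation}\label{eq:variance}
\E_{G\in\mathcal G}\,|Y(G)|^2\le D^2/p.
\end{equation}

Finally, we look at the polynomials that split into linear factors. For $\vv\in R^{2D}$, let $G_\vv:=\prod_{j=1}^{2D}(v_j-T)\in\mathcal G$. Since $X(G_\vv(T-a))=\prod_jX(v_j+a-T)$, equation \eqref{eq:M} gives
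\[ \E_{\vv}\,Y(G_\vv)=M^{2D}. \]
For all but a proportion at most $\binom{2D}{2}/p$ of the $\vv$, the coordinates are distinct mod $p$. In that case the $v_j$ are the only roots of $G_\vv$ in $R$, because for each $w\in R$ at most one factor $v_j-w$ is a nonunit. So each $G\in\mathcal G$ arises from at most $(2D)!$ such $\vv$. As $\#\mathcal G=\#R^{2D}$ and $|Y|\le1$, the Cauchy--Schwarz inequality and \eqref{eq:variance} yield
\[ |M|^{4D}\le\E_{\vv}\,|Y(G_\vv)|^2\le\binom{2D}{2}\frac1p+(2D)!\,\E_{G\in\mathcal G}\,|Y(G)|^2\ll_D\frac1p. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{thm:joint}}

From now on, constants may depend on $\epsilon$ and on $F_1,\dots,F_K$. Put $\eta:=\epsilon/8$, and note that $q\le\log x$. For each tuple $\bchi=(\chi_1,\dots,\chi_K)$ of Dirichlet characters mod $q$, define
\[ g_\bchi(n):=\chi_1(f_1(n))\cdots\chi_K(f_K(n)). \]
By (i), this function has prime mean
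\[ \rho_\bchi:=\frac1{\phi(q)}\sum_{\substack{v\bmod q\\ \gcd(v,q)=1}}\chi_1(F_1(v))\cdots\chi_K(F_K(v)) \]
modulo $q$. When every $\chi_k$ is trivial, we write $g_0$ and $\rho_0$. Thus $S_{g_0}(x)$ is the sum on the right of \eqref{eq:joint}. We need the following consequence of Proposition \ref{prop:charsum}, whose proof is given below.

\textbf{Claim.} If $\delta_0$ is small enough and $\delta(q)\le\delta_0$, then $\rho_0\ge1-\eta$, and $|\rho_\bchi|\le\eta$ for every other tuple $\bchi$.

Let $\mathcal N$ denote the left-hand side of \eqref{eq:joint}. By orthogonality,
\[ \phi(q)^K\mathcal N=\sum_{\bchi}\overline{\chi_1(a_1)\cdots\chi_K(a_K)}\,S_{g_\bchi}(x). \]
There are at most $q^K\le(\log x)^{1-\epsilon}$ terms. By the Claim and Lemma \ref{lem:upper}, each term other than $S_{g_0}(x)$ is $O(x(\log x)^{2\eta-1})$. Hence
\begin{equation}\label{eq:final}
\phi(q)^K\mathcal N=S_{g_0}(x)+O\big(x(\log x)^{2\eta-\epsilon}\big).
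\end{equation}
For the main term, the Claim and Lemma \ref{lem:lower} give $L_{g_0}(x)\gg(\log x)^{1-2\eta}$. Since $\eta<1/8$, Lemma \ref{lem:identity} shows that for large $x$,
\[ S_{g_0}(x)=\frac{x}{\log x}\Big(\rho_0L_{g_0}(x)+O\big((\log x)^\eta\big)\Big)\gg x(\log x)^{-2\eta}. \]
The relative error in \eqref{eq:final} is therefore $\ll(\log x)^{4\eta-\epsilon}=(\log x)^{-\epsilon/2}$, which is \eqref{eq:joint}.

\begin{proof}[Proof of the Claim]
Let $F=F_1\cdots F_K$ and $D=\deg F$. By (ii), the discriminant of $F$ is nonzero. Every prime dividing $q$ is at least $1/\delta_0$, and so satisfies the hypotheses of Proposition \ref{prop:charsum} once $\delta_0$ is small.

The number $1-\rho_0$ is the proportion of coprime classes $v$ mod $q$ with $\gcd(F(v),q)>1$. Since $F$ has at most $D$ roots modulo each $p\mid q$,
\[ 1-\rho_0\le\sum_{p\mid q}\frac{D}{p-1}\le2D\delta_0. \]

Now suppose that some $\chi_k$ is nontrivial. Write each $\chi_k$ as $\prod_{p^e\parallel q}\chi_{k,p}$, with $\chi_{k,p}$ a character mod $p^e$. The Chinese remainder theorem gives
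\[ \rho_\bchi=\prod_{p^e\parallel q}\Bigg(\frac1{\phi(p^e)}\sum_{\substack{v\bmod p^e\\ p\nmid v}}\chi_{1,p}(F_1(v))\cdots\chi_{K,p}(F_K(v))\Bigg). \]
Every factor has absolute value at most $1$. Choose $p$ for which the $\chi_{k,p}$ are not all trivial. Dropping the condition $p\nmid v$ changes the corresponding sum by at most $p^{e-1}$. So Proposition \ref{prop:charsum} yields
\[ |\rho_\bchi|\ll p^{-1/(4D)}+p^{-1}\ll\delta_0^{1/(4D)}. \]
Both assertions follow on taking $\delta_0$ small enough.
\end{proof}

\end{document}
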